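\documentclass{amsart}
\usepackage{amssymb}
\def\C{\mathbf C}
\def\Z{\mathbf Z}
\def\G{\mathbf G}
\def\HH{\mathbf H}
\def\fh{\mathfrak h}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fz{\mathfrak z}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Non-arithmetic rigid groups generated by diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

A finitely generated group is {\bf rigid} if its irreducible complex representations of each given dimension fall into finitely many equivalence classes. It is of {\bf arithmetic type} if it is abstractly commensurable with a finite product of $S$-arithmetic subgroups of linear algebraic groups over number fields. Platonov's conjecture \cite[p.~437]{PR} predicted that, for linear groups, the first property forces the second.

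Bass and Lubotzky \cite{BL} disproved this with fibre products of cocompact lattices in $F_4^{(-20)}$, following a construction of Platonov and Tavgen' \cite{PT}. Lubotzky \cite{L} shortened their proof and extended it to $Sp(n,1)$. All these examples have the stronger property of super-rigidity (see \S1). For a cocompact lattice $L$ in one of these groups, both papers start from two facts.

\begin{enumerate}
\item $L$ is super-rigid (Corlette \cite{C}, Gromov--Schoen \cite{GS}; for this formulation see \cite[(2.1), (2.2)]{BL}).
\item $L$, like every non-elementary hyperbolic group, has an infinite finitely presented quotient $D=L/R$ without proper subgroups of finite index (Ol'shanski\u\i\ \cite{O} and Rips; see \cite[(3.2)]{BL}).
\end{enumerate}

The purpose of this note is to give a short passage from (1) and (2) to the main result of \cite{L}:

\begin{thm*}
Let $L$ be a cocompact lattice in $G=Sp(n,1)$, $n\ge2$, or in $G=F_4^{(-20)}$. There is a finitely generated subgroup $\Gamma$ of infinite index in $L\times L$ which is super-rigid, is Zariski dense in $G\times G$, and is not of arithmetic type.
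\end{thm*}

We take for $\Gamma$ the fibre product of two copies of $L$ over $L/[R,L]$. This group is generated by finitely many conjugates of the diagonal. From this and Schur's theorem on centre-by-finite groups, it follows in a few lines that $\Gamma$ has no infinite virtually abelian quotient. Super-rigidity is then a dimension count in a Lie algebra.

Several steps of \cite{L} thereby disappear. We do not need the universal central extension of $D$, the group $H_2(D)$, or the choice of a finite index subgroup of $L$ maximizing a rank; in fact $L$ is never replaced by a subgroup. Nor do we need Jordan's theorem, the analysis of unipotent radicals, or the complete reducibility of the representations of $L$. Non-arithmeticity, for which \cite{L} refers to \cite{BL}, is proved directly in \S3.

The overall plan is Lubotzky's. The reduction of super-rigidity to the property FAb, by means of two commuting normal subgroups, comes from \cite[\S1]{L}. Central extensions of $D$ are used in \cite{BL}, and those of the form $L_0/[L_0,R_0]$ in \cite[\S2]{L}. It is also known that killing the diagonal in a fibre product leaves the coinvariants $R/[R,L]$; see for instance the proof of \cite[Lemma 2.4]{BR}. What appears to be new is the argument with several diagonals in \S2 and the dimension count in \S1.

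\section{FAb fibre products have representations of bounded size}

Representations are complex and finite dimensional, and closure and density refer to the Zariski topology. A finitely generated group $L$ is {\bf super-rigid} if $\dim\overline{\rho(L)}$ is bounded as $\rho$ runs over all its representations. Equivalently, its pro-algebraic completion $A(L)$ is finite dimensional. Such a group is rigid \cite[(1.1), (1.3)]{BL}.

A group is {\bf FAb} if all its virtually abelian quotients are finite, that is, if all its finite index subgroups have finite abelianization. A super-rigid group is FAb. Indeed, a finite index subgroup mapping onto $\Z$ has a dense image in $(\C^*)^m$ for every $m$, and the induced representations have closures of dimension at least $m$.

For $N\vartriangleleft L$, consider the fibre product
$$
\Gamma=L\times_{L/N}L=\{(x,y)\in L\times L\mid xN=yN\}.
$$
It is the product of $N\times1$ and the diagonal, and its index in $L\times L$ is $(L:N)$. Its quotients by $N\times 1$, $1\times N$ and $N\times N$ are $L$, $L$ and $L/N$ respectively.

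\begin{prop}\label{bound}
Suppose that $L$ is super-rigid and that every representation of $L/N$ has finite image. If $\Gamma=L\times_{L/N}L$ is finitely generated and FAb, then it is super-rigid.
\end{prop}

\begin{proof}
Let $d$ bound the dimensions of the closures of the linear images of $L$. Given a representation of $\Gamma$, let $H$, $A$, $B$ be the closures of the images of $\Gamma$, $N\times1$, $1\times N$, and let $\fh$, $\fa$, $\fb$ be their Lie algebras. Then $A$ and $B$ are commuting normal subgroups of $H$.

The linear algebraic groups $H/A$, $H/B$ and $H/AB$ contain dense images of $L$, $L$ and $L/N$. So the first two have dimension at most $d$, and the third is finite. Hence $\fz=\fa\cap\fb$ has codimension at most $2d$ in $\fh$, and $\fh=\fa+\fb$. As $[\fa,\fb]=0$, it follows that $\fz$ is central. The bracket of $\fh$ therefore factors through $\bigwedge^2(\fh/\fz)$, and $\dim[\fh,\fh]\le\binom{2d}{2}$.

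The group $H/[H^0,H^0]$ is virtually abelian and contains a dense image of the FAb group $\Gamma$, so it is finite. Thus $\fh=[\fh,\fh]$ and $\dim H\le\binom{2d}{2}$.
\end{proof}

\section{A fibre product generated by diagonals is FAb}

A fibre product of super-rigid lattices need not be FAb \cite{T}, so $N$ has to be chosen with some care. In this section $L$ is a finitely generated FAb group, and $L/R$ is a finitely presented quotient without proper subgroups of finite index. Thus
\begin{equation}\label{onto}
L=RL_0\quad\text{for every subgroup $L_0$ of finite index in $L$,}
\end{equation}
and $R$ is the normal closure of a finite set $T$, which we take to contain $1$. Put
$$
N=[R,L],\qquad \Gamma=L\times_{L/N}L .
$$
Each $t\in T$ gives a homomorphism
$$
\Delta_t:L\to\Gamma,\qquad \Delta_t(x)=(txt^{-1},x),
$$
whose image is a conjugate in $L\times L$ of the diagonal $\Delta_1(L)$.

\begin{lem}\label{finite}
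Every representation of $L/N$ has finite image.
\end{lem}

\begin{proof}
By \eqref{onto}, the central subgroup $R/N$ maps onto every finite quotient of $L/N$, so these quotients are abelian. Finitely generated linear groups are residually finite (Mal'cev). A linear image of $L/N$ is therefore abelian, and it is finite since $L$ is FAb.
\end{proof}

\begin{lem}\label{diag}
Let $L_0\vartriangleleft L$, and let $K\le\Gamma$ be normalized by $\Delta_1(L)$. If $K$ contains $\Delta_t(L_0)$ for all $t\in T$, then it contains $[R,L_0]\times1$.
\end{lem}

\begin{proof}
The subgroup $M=\{m\in L\mid (m,1)\in K\}$ is normal in $L$. For $t\in T$ and $x\in L_0$ we have
$$
(txt^{-1}x^{-1},1)=\Delta_t(x)\Delta_1(x)^{-1}\in K,
$$
so $T$ centralizes $L_0$ modulo $M$. The centralizer of a normal subgroup is normal, so $R$ also centralizes $L_0$ modulo $M$.
\end{proof}

\begin{prop}\label{fab}
$\Gamma$ is generated by the subgroups $\Delta_t(L)$, $t\in T$. It is finitely generated and FAb.
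\end{prop}

\begin{proof}
By Lemma \ref{diag} with $L_0=L$, the group generated by the $\Delta_t(L)$ contains $(N\times1)\Delta_1(L)=\Gamma$. In particular $\Gamma$ is finitely generated.

Let $\varphi$ map $\Gamma$ onto a virtually abelian group. Each $\varphi\Delta_t(L)$ is finite since $L$ is FAb, so $L_0=\bigcap_{t\in T}\ker(\varphi\Delta_t)$ has finite index in $L$. By Lemma \ref{diag}, $\varphi$ kills $[R,L_0]\times1$. As $\Gamma=(N\times1)\Delta_1(L)$, it suffices to show that $N/[R,L_0]$ is finite.

Let bars denote images in $L/[R,L_0]$. Then $\bar L_0$ centralizes $\bar R$, and $\bar L=\bar R\bar L_0$ by \eqref{onto}. Hence
$$
\bar N=[\bar R,\bar L]=[\bar R,\bar R].
$$
Moreover, $\bar R\cap\bar L_0$ is central and of finite index in $\bar R$. By Schur's theorem \cite[10.1.4]{R}, a group whose centre has finite index has finite commutator subgroup. So $\bar N$ is finite.
\end{proof}

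\section{Proof of the Theorem}

Let $L$ and $G$ be as in the Theorem. Choose $R$ by (2), and define $N$ and $\Gamma$ as in \S2. By (1), Lemma \ref{finite} and Propositions \ref{fab} and \ref{bound}, $\Gamma$ is finitely generated and super-rigid. Its index in $L\times L$ is $(L:N)\ge(L:R)=\infty$.

Let $\G$ be the complexification of $G$, a connected almost simple algebraic group. By Borel's density theorem $L$ is dense in $\G$. So the closure $\overline N$ is normal in $\G$, and $\G/\overline N$ contains a dense image of $L/N$. By Lemma \ref{finite} this connected group is finite, hence trivial. Thus $N$ is dense in $\G$, and $\Gamma\supseteq N\times N$ is dense in $\G\times\G$. It remains to prove:

\begin{prop}
$\Gamma$ is not of arithmetic type.
\end{prop}

\begin{proof}
Suppose it is. Finitely generated complex linear groups are virtually torsion-free, so $\Gamma$ has a torsion-free subgroup of finite index
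$$
\Lambda=\Lambda_1\times\dots\times\Lambda_k,
$$
where $\Lambda_i$ is isomorphic to an $S_i$-arithmetic subgroup of a connected group $\HH_i$ over a number field $F_i$.

We first make the usual reduction to simple groups. Being torsion-free and dense in $\G\times\G$, the group $\Lambda$ has no non-trivial solvable normal subgroup. So $\Lambda_i$ embeds in the largest adjoint semisimple quotient of $\HH_i$. Its image is again $S_i$-arithmetic, since surjective morphisms preserve this property \cite[\S5.4]{PR}. An adjoint semisimple group is a product of restrictions of scalars of absolutely simple adjoint groups. After shrinking $\Lambda$ and dropping trivial factors, we may therefore assume that each $\HH_i$ is absolutely simple and adjoint, and that each $\Lambda_i$ is infinite. Then $\Lambda_i$ is dense in $\HH_i$, because the identity component of its closure is normalized by the dense subgroup $\HH_i(F_i)$, which commensurates $\Lambda_i$.

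Now let $N_1=\Lambda\cap(N\times1)$ and $N_2=\Lambda\cap(1\times N)$. The closures of their projections to $\Lambda_i$ are commuting normal subgroups of $\HH_i$, so one of them is trivial. Hence each $\Lambda_i$ centralizes $N_1$ or $N_2$.

But $N_1$ and $N_2$ have finite index in $N\times 1$ and $1\times N$, so they are dense in $\G\times1$ and $1\times\G$. Thus every $(x,y)\in\Lambda_i$ has $x\in Z$ or $y\in Z$, where $Z$ is the finite group $L\cap Z(\G)$. As $xN=yN$, we get $x\in ZN$ in both cases. So the first projection of $\Lambda$ lies in $ZN$, which has infinite index in $L$. This is absurd, since $\Lambda$ has finite index in $\Gamma$ and $\Gamma$ projects onto $L$.
\end{proof}

\section{Remarks on the scope of the argument}

\begin{remark}
The sharper conclusion of \cite[Theorem 3.1]{L},
$$
A(\Gamma)^0=A(L)^0\times A(L)^0,
$$
also holds for our $\Gamma$. To see it, use the full form of (1): the group $U=A(L)^0$ is a simply connected semisimple algebraic group \cite[(2.1), (2.2)]{BL}. In the proof of Proposition \ref{bound}, the Lie algebra $\fh/\fz\cong\fh/\fa\oplus\fh/\fb$ is then semisimple. Since $\fz$ is central and $\fh$ is perfect, Levi's theorem gives $\fz=0$. So $H^0$ is semisimple, of dimension at most $2\dim U$.

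Fix a representation $\sigma$ of $L$ which is faithful on $U$. By Lemma \ref{finite}, $\overline{\sigma(N)}$ contains $U$. Hence, for every representation of $\Gamma$ having $(x,y)\mapsto\sigma(x)\oplus\sigma(y)$ as a direct summand, the map $H^0\to U\times U$ is onto. It is an isogeny by the dimension bound, and an isomorphism because $U$ is simply connected. These representations are cofinal, so the claim follows on passing to the inverse limit.
\end{remark}

\begin{remark}
Cocompactness was used only to obtain (2). A non-uniform lattice in $G$ also satisfies (1), and it is finitely presented and non-elementary relatively hyperbolic. Such groups satisfy (2) by the common quotient theorem of \cite{AMO}; see \cite[\S4]{BR}. The Theorem therefore holds, with the same proof, for every lattice in $G$.
\end{remark}

\end{document}
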